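\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title{On irregular envelope dynamics in 2D Faraday waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quintic envelope equation for two-dimensional Faraday waves is studied rigorously. Every steady state with a nonconstant periodic modulus is shown to be unstable to period doubling, for all values of the coefficients. In a range of coefficients containing all capillary-dominated waves, the equation is proved to be chaotic on open sets of parameters. It has pulsing solutions whose quiet intervals follow any prescribed symbol sequence, and its topological entropy is positive. The chaotic sets constructed are of saddle type. No numerical computation is used.
\end{abstract}

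\section{Introduction}

Parametrically driven capillary ripples become irregular in time not far above their threshold \cite{Ez}. For 2D waves in a deep, weakly viscous layer, Keller, Oron and Bar-Yoseph \cite{KOB} reduced the equations for two counter-propagating wave packets to one quintic equation of Ginzburg--Landau type. A single coefficient $\beta$ measures its departure from gradient form. They found the sideband stability boundary of monochromatic (MC) waves and constructed non-MC steady states. Two further conclusions rested on simulations: the non-MC states appeared to be unstable, and irregular pulsing was seen for positive $\beta$ at large supercriticality.

Such an equation was derived again in \cite{MV}, where the mean flow is also discussed. It belongs to the family of degenerate Ginzburg--Landau equations \cite{EI,DE}, whose modulated states and dynamics were explored analytically and numerically in \cite{KK}. The general instability theorems for modulated states that we know of concern gradient or quasi-gradient equations \cite{DGJ,PSZ,LKK}. Chaos has been observed numerically in the two-packet equations \cite{MKV}, and studied by continuation and return maps near an $O(2)$-symmetric Takens--Bogdanov point \cite{RK}. It has been proved for complex Ginzburg--Landau equations with broken phase symmetry \cite{TZ} or third-order dispersion \cite{OTZ}. Neither ingredient is present here, and we know of no proof of chaos in the degenerate family.

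In this letter we prove that all non-MC steady states with periodic modulus are unstable to period doubling, for every $\beta$. We then prove that the equation is chaotic for every $\beta\in(0,7/18)$, at suitable supercriticalities and lengths.

\section{Model equations}

The rescaled equation of \cite{KOB} is
\begin{equation}
a_\tau=\vep a+a_{\xi\xi}-2|a|^2a+2i\beta(|a|^2)_\xi\,a+2i|a|^2a_\xi-|a|^4a,
\label{model}
\end{equation}
with period $L$ in $\xi$. Here $\vep$ is the effective supercriticality, and
\[
\beta=\frac{c_1}{c_1+c_2},\qquad c_1=\frac{3\sigma}4-\frac{3\sigma-2}{3\sigma-1},\qquad c_2=\frac{3\sigma}2+\frac{6\sigma+4}{3\sigma+1},
\]
where $\sigma$ is the capillary share of the restoring force. For $\frac12\le\sigma\le1$ one has $\frac14\le c_1\le\frac{11}8$ and $c_2>3$, so $0<\beta<\frac{11}{35}<\frac7{18}$. Pure capillary waves have $\beta=\frac1{17}$. At $\beta=0$ chaos is impossible, because eq.~(\ref{model}) is then the gradient flow of
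\[
\int\Big(|a_\xi|^2+|a|^2\im(\bar aa_\xi)+\tfrac13|a|^6+|a|^4-\vep|a|^2\Big)d\xi .
\]

Put $a=Re^{i\theta}$, $q=\theta_\xi+R^2$ and $\nu=1-2\beta$. Equation~(\ref{model}) becomes
\begin{equation}
R_\tau=R_{\xi\xi}+(\vep-2R^2-q^2)R,\qquad R^2\theta_\tau=\big(R^2q-\tfrac12\nu R^4\big)_\xi .
\label{polar}
\end{equation}

We shall also need variables adapted to an MC wave with $n$ turns of phase. Let $\kappa=2\pi/L$, $X=\kappa\xi$ and $t=\kappa^2\tau$, and write
\[
R^2=\kappa\Big(B+\frac w{2B}\Big),\qquad \theta=-nX+\frac{\phi}{2B},\qquad u=w+\phi_X .
\]
The state $w=\phi=0$ is an MC solution when $\vep=2\kappa B+\kappa^2(n-B)^2$. With
\[
G=4B(n-B),\qquad h=4B/\kappa,\qquad \iota=1/(2B^2),
\]
eqs.~(\ref{polar}) take the exact form
\begin{equation}
\begin{aligned}
w_t&=w_{XX}+(1+\iota w)(Gu-hw-u^2)-\frac{\iota w_X^2}{2(1+\iota w)},\\
\phi_t&=\phi_{XX}+(1-\nu)w_X+\frac{\iota(u-G/2)w_X}{1+\iota w}.
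\end{aligned}
\label{local}
\end{equation}
We take $\phi$ modulo constants. This is a semilinear parabolic system on the circle of length $2\pi$, analytic in $(G,h,\iota)$. It commutes with translations and with the reflection $(w,\phi)(X)\mapsto(w,-\phi)(-X)$.

For large $n$ we use $G$ and $h>0$ as parameters, with $B=\frac12(n+\sqrt{n^2-G})$. Then $\iota\to0$ as $n\to\infty$, together with its derivatives in $G$. At fixed $\kappa$ we have $\partial\vep/\partial B=2\kappa(1-G/h)$. Hence $(G,h)\mapsto(\vep,L)$ is a local diffeomorphism wherever $G\ne h$.

\section{Analytical study of the model equation}

\subsection*{Non-monochromatic steady states}

\noindent\textbf{Theorem 1.} \emph{Let $\vep$ and $\beta$ be arbitrary, and let $a$ be a steady solution of eq.~(\ref{model}) whose modulus is nonconstant with least period $\ell$. Then the linearization at $a$ has a real positive eigenvalue with a bounded eigenfunction. If $a$ has period $L$, the eigenfunction has period $2L$, and it has period $L$ when $L/\ell$ is even.}

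\medskip
To prove this we count unstable eigenvalues modulo two, as in the stability index of \cite{PW}. The count is made in a symmetry class where the coupling between amplitude and phase can be switched off.

The quantity $\im(\bar aa_\xi)+(1-\frac\nu2)|a|^4$ is a constant $C_0$. Thus
\begin{equation}
q=\frac{C_0}{R^2}+\frac{\nu R^2}2,\qquad R''+(\vep-2R^2-q^2)R=0 .
\label{steady}
\end{equation}
If $a$ has a zero, then $C_0=0$. In that case we define $\theta$ by $\theta'=(\frac\nu2-1)|a|^2$. The function $ae^{-i\theta}$ solves a linear second-order equation with real coefficients and has a zero, so a constant phase makes it a real function $R$, and eq.~(\ref{steady}) still holds.

Place a maximum of $R$ at $\xi=0$. Then $R$ is even, and $R>0$, $R'<0$ on $(0,\ell/2)$. There are two cases:
\begin{itemize}
\item[(i)] $R>0$ is $\ell$-periodic, and $R'(\ell/2)=0$;
\item[(ii)] $R$ is $\ell$-antiperiodic, and $R(\ell/2)=R''(\ell/2)=0$.
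\end{itemize}
For a perturbation $(r+iy)e^{i\theta+\lambda\tau}$, eqs.~(\ref{polar}) give
\begin{equation}
\lambda r=-H_1r-\alpha\,\frac{2q}R\,J,\qquad \lambda y=\frac{J'}R,\qquad J=Ry'-R'y+2R(q+2\beta R^2)r,
\label{lin}
\end{equation}
with $\alpha=1$ and
\[
H_1=-\partial_\xi^2-\big[\vep-6R^2-q^2+4q(q-\nu R^2)\big].
\]
The part of $J'/R$ containing $y$ is $-H_2y$, where $H_2=-\partial_\xi^2-(\vep-2R^2-q^2)$. By eq.~(\ref{steady}), $H_1R'=0$ and $H_2R=0$. All coefficients are smooth, also in case (ii), where $q=\nu R^2/2$.

We restrict eqs.~(\ref{lin}) to even $r$ and odd $y$, both $\ell$-antiperiodic in case (i) and $\ell$-periodic in case (ii). In either case $J$ is $\ell$-antiperiodic.

On $(0,\ell/2)$, the function $r$ obeys the same boundary condition as $R'$ at $\ell/2$, but a Neumann instead of a Dirichlet condition at $0$. Since $R'$ has no interior zero, it is a ground state. The Neumann and Dirichlet eigenvalues interlace strictly, so in our class $H_1$ has exactly one negative eigenvalue and no kernel. Likewise, $y$ obeys the same condition as the ground state $R$ at $\ell/2$, but a Dirichlet instead of a Neumann condition at $0$. Hence $H_2>0$.

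Now let $\alpha$ run over $[0,1]$. Zero is never an eigenvalue. Indeed, $\lambda=0$ makes $J$ constant, hence zero by antiperiodicity. Then $H_1r=0$ gives $r=0$, and $H_2y=0$ gives $y=0$.

The operator in eqs.~(\ref{lin}) is a real first-order perturbation of $\partial_\xi^2$. Its eigenvalues with $\re\lambda\ge0$ therefore stay in a bounded set and cross the imaginary axis only in conjugate pairs. So the number with $\re\lambda>0$, counted with multiplicity, has constant parity. At $\alpha=0$ the system is triangular and this number is one. At $\alpha=1$ it is odd, so one such eigenvalue is real.

Under $\xi\mapsto\xi+\ell$ the eigenfunction acquires the same phase factor as $a$, with an extra minus sign. This gives the statements about periods. \hfill$\square$

\subsection*{Irregular regimes}

\noindent\textbf{Theorem 2.} \emph{Let $0<\beta<7/18$ and let $Q\ge2$ be an integer. For every sufficiently large $n$ there is a nonempty open set of $(\vep,L)$ with the following property. Equation~(\ref{model}) has a compact invariant set of nowhere vanishing solutions with winding number $-n$. Modulo the constant phase, the flow on this set has a return map that is semiconjugate onto the full two-sided shift on $Q$ symbols. In particular, the topological entropy of the flow is positive.}

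\medskip
These solutions alternate between a nearly steady modulation with two maxima and bursts of an oscillating modulation with three maxima. The symbols record the lengths of the nearly steady intervals. They are invariant under translations, so the irregularity is not a drift along a symmetry.

The mechanism is as follows. The steady modulation reflects left- and right-travelling modulation waves into each other, so their imbalance oscillates slowly. The next burst amplifies that imbalance, which in turn fixes the length of the next steady interval. The mode interaction we use is described in \cite{GSS}, the planar heteroclinic triangle in \cite{GH}, and linear coupling of counter-propagating waves in \cite{DK}. The last step of the proof is the path-stretching form of a topological horseshoe \cite{KY}.

\paragraph{Reduction to six dimensions.}
First set $\iota=0$ in eqs.~(\ref{local}). The only nonlinearity is then $-u^2$ in the first equation. A linear mode $\exp(\lambda t+ikX)$ with $k\neq0$ satisfies
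\[
\Delta(\lambda,k)\equiv\lambda^2+(2k^2+h-G)\lambda+k^2(k^2+h-\nu G)=0,
\]
and the mode $k=0$ has $\lambda=G-h$. A forcing $\exp(\lambda t+ikX)$ in the first equation produces in $u$ the response
\begin{equation}
W(\lambda,k)=\frac{\lambda+\nu k^2}{\Delta(\lambda,k)}\quad(k\ne0),\qquad W(\lambda,0)=\frac1{\lambda+h-G}.
\label{resp}
\end{equation}

Choose $G=7/\beta$ and $h=7/\beta-18$. The hypothesis on $\beta$ says precisely that $h>0$, and it gives $\frac29<\nu<1$. Now
\[
\Delta=\lambda^2+2(k^2-9)\lambda+k^2(k^2-4).
\]
The only eigenvalues on the imaginary axis are $0$ at $k=\pm2$, and $\pm i\omega$ at $k=\pm3$, where $\omega^2=45$.

Let $\mu_0$ and $\mu_1+i\omega$ be the continuations of these eigenvalues. To first order,
\[
\mu_0=\tfrac25(4+h-\nu G),\qquad \mu_1=\tfrac12(G-h-18).
\]
These are independent functions of $(G,h)$ because $\nu\ne1$. By the implicit function theorem, for every large $n$ there is a nearby point at which $\mu_0=\mu_1=0$. Near it, $(\mu_0,\mu_1)$ are coordinates in the $(\vep,L)$-plane.

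We apply the equivariant centre manifold and normal form theorems \cite{HI}. They give a locally invariant six-dimensional manifold, of any prescribed finite smoothness and depending smoothly on the parameters, on which the flow inherits the symmetries. On it,
\[
u=z_0e^{2iX}+z_1e^{3iX}+z_2e^{-3iX}+\mathrm{c.c.}+O(|z|^2),
\]
and, listing all resonant monomials up to degree four,
\begin{equation}
\begin{aligned}
\dot z_0&=z_0\big(\mu_0+g_{00}|z_0|^2+g_{01}|z_1|^2+\bar g_{01}|z_2|^2\big)+\chi_0\bar z_0^2z_1\bar z_2+O(|z|^5),\\
\dot z_1&=z_1\big(\mu_1+i\omega+g_{10}|z_0|^2+g_{11}|z_1|^2+g_{12}|z_2|^2\big)+\chi z_0^3z_2+O(|z|^5).
\end{aligned}
\label{nf}
\end{equation}
The equation for $z_2$ follows from the reflection $(z_0,z_1,z_2)\mapsto(\bar z_0,z_2,z_1)$, and $g_{00}$ is real. The value of $\chi_0$ will not matter.

\paragraph{The coefficients.}
The coefficients are continuous in $\iota$ and we need only strict inequalities, so we compute at $\iota=0$. Expand $u$ in powers of $z$ and $\bar z$. For the monomials used below the rule is this. A nonresonant monomial with exponents $(\lambda,k)$ has in $u$ the coefficient $-W(\lambda,k)$ times its coefficient in $u^2$. A resonant monomial enters $\dot z_j$ with $-p_j$ times its coefficient in $u^2$, where $p_j$ is the residue of $W$:
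\[
p_0=-\frac{2\nu}5,\qquad p_1=\frac12-\frac{9i\nu}{2\omega}.
\]
Put $S=W(0,0)+W(i\omega,5)+W(i\omega,1)$. The rule gives
\begin{gather*}
g_{00}=2p_0[2W(0,0)+W(0,4)],\qquad \re g_{01}=4p_0\re S,\qquad g_{10}=4p_1S,\\
g_{11}=2p_1[2W(0,0)+W(2i\omega,6)],\qquad g_{12}=4p_1[W(0,0)+W(2i\omega,0)+W(0,6)].
\end{gather*}
From eq.~(\ref{resp}) and $\Delta(i\omega,k)=(k^2-9)(k^2+5+2i\omega)$ we have
\begin{gather*}
W(0,0)=-\frac1{18},\quad W(0,4)=\frac\nu{12},\quad W(0,6)=\frac\nu{32},\quad W(2i\omega,0)=-\frac{9+i\omega}{252},\\
W_1\equiv W(i\omega,1)=-\frac{\nu+i\omega}{16(3+i\omega)},\qquad W(i\omega,5)=\frac{25\nu+i\omega}{32(15+i\omega)},\\
W(2i\omega,6)=\frac{18\nu+5+i\omega(1-2\nu)}{756},\qquad S=\frac{23\nu-59-i\omega(1+\nu)}{576}.
\end{gather*}
Hence
\begin{gather*}
g_{00}=\frac{\nu(4-3\nu)}{45},\qquad \re g_{01}=\frac{\nu(59-23\nu)}{360},\qquad \re g_{10}=-\frac{9\nu^2-14\nu+59}{288},\\
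\re g_{11}=-\frac{18\nu^2-27\nu+79}{756},\qquad \re g_{12}=-\frac{23}{126}-\frac\nu{112}.
\end{gather*}
The first two are positive. Define
\[
d=-\frac{\re g_{10}}{g_{00}},\qquad E_0=-\frac{\re(g_{11}+g_{12})}{2\re g_{01}},\qquad f=\frac{\re(g_{11}-g_{12})}{2\re g_{01}}.
\]
For $0<\nu<1$ we have $\re g_{12}<\re g_{11}<0$ and $|\re(g_{11}+g_{12})|<\frac3{10}$. Also $\re g_{01}>\nu/10$, $g_{00}<4\nu/45$ and $|\re g_{10}|>45/288$. So $E_0<3/(2\nu)$ and $d>7/(4\nu)$, and therefore
\begin{equation}
0<f<E_0<d .
\label{ineq}
\end{equation}

To find $\chi$, note that the monomials $z_0^2$, $z_0^3$, $z_0z_2$, $z_0^2z_2$ have in $u$ the coefficients
\[
-\frac\nu{12},\qquad \frac{\nu^2}{192},\qquad -2W_1,\qquad 4W_1^2+\frac{\nu W_1}6 .
\]
Collecting $z_0^3z_2$ in $u^2$, we get
\[
\chi=-2p_1\Big(2W_1+\frac\nu8\Big)\Big(2W_1+\frac\nu{24}\Big)
=\frac{(3-\nu)(9\nu+i\omega)\big(2\nu+i\omega(\nu-1)\big)}{192\,(3+i\omega)^2}.
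\]
Since $24\nu^2-29\nu+15$ has no real root,
\begin{equation}
\im\chi=\frac{\omega(\nu-3)(24\nu^2-29\nu+15)}{31104}\ne0 .
\label{chi}
\end{equation}
We now fix $n$ so large that $g_{00}>0$, $\re g_{01}>0$, eq.~(\ref{ineq}) and $\im\chi\neq0$ all hold for the true coefficients.

\paragraph{Slow variables.}
Set $\mu_0=-\delta^2/2$ and $\mu_1=b\delta^2/2$, and use the time $\delta^2t$ from now on. Define
\[
x=\frac{2g_{00}|z_0|^2}{\delta^2},\qquad N=\frac{2\re g_{01}\,(|z_1|^2+|z_2|^2)}{\delta^2},\qquad s=\frac{|z_1|^2-|z_2|^2}{|z_1|^2+|z_2|^2}.
\]
Standing modulation waves have $s=0$ and travelling ones have $s=\pm1$.

The subspaces $z_0=0$ and $z_1=z_2=0$ are exactly invariant, being fixed by the shifts through $2\pi/3$ and $\pi$. So the remainders in eqs.~(\ref{nf}) vanish on them. Uniformly for bounded $x,N>0$,
\begin{equation}
\begin{aligned}
x'&=x\big(x+N-1+O(\delta)\big),\\
N'&=N\big(b-dx-E(s)N+O(\delta)\big),\qquad E(s)=E_0-fs^2,\\
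s'&=fNs(1-s^2)+O(\delta).
\end{aligned}
\label{slow}
\end{equation}

Over times of order $1/\delta$ we need more. Write $z_0=re^{i\psi}$ and $Z_\pm=z_1e^{-3i\psi/2}\pm z_2e^{3i\psi/2}$. By translation invariance the equations for $(r,Z_+,Z_-)$ are closed. They are smooth up to $r=0$, because $\dot z_0$ vanishes with $z_0$. The sets $Z_+=0$ and $Z_-=0$ consist of the states that are mirror symmetric about the respective axes of the $z_0$-pattern, so both are exactly invariant. The remainder in the equation for $Z_\pm$ thus vanishes with $Z_\pm$. In the original time,
\[
\dot Z_\pm=(\mu_1+i\omega+g_{10}r^2\pm\chi r^3)Z_\pm+O\big(|Z_\pm|(|z_1|^2+|z_2|^2+r^4)\big).
\]
The quantity $m=Z_+\bar Z_-/(|z_1|^2+|z_2|^2)$ is single-valued, and $\re m=s$. If it is nonzero initially it stays nonzero, and
\begin{equation}
(\arg m)'=\delta\Omega x^{3/2}+O(N+\delta^2),\qquad (\ln|m|)'=O(N+\delta).
\label{rot}
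\end{equation}
Here $\Omega=2(2g_{00})^{-3/2}\im\chi$, which is nonzero by eq.~(\ref{chi}).

\paragraph{Barriers.}
Consider the segment $x/A+N/Y=1$, parametrized by $x=A\zeta$, $N=Y(1-\zeta)$ with $0\le\zeta\le1$. On it eqs.~(\ref{slow}) give
\begin{equation}
\Big(\frac xA+\frac NY\Big)'=\zeta^2(A-1)+\zeta(1-\zeta)(Y-1+b-dA)+(1-\zeta)^2(b-EY)+O(\delta).
\label{seg}
\end{equation}
Let $b_*=E_0(1+d)/(1+E_0)$. By eq.~(\ref{ineq}), $b_*/d<1<b_*/E_0$. Fix $x_1<x_2$ in $(b_*/d,1)$.

Take the planar system for $(x,N)$ with $\delta=0$ and constant $E$. For $b=b_*$, $E=E_0$, $A=1$ and $Y=b_*/E_0$, the right side of eq.~(\ref{seg}) vanishes. That segment is then the unstable manifold of the saddle $(0,b/E)$, and $N>1-x$ on it for $x<1$.

By continuity we can choose $b<b_*$ and $E_1>E_0$, close to these values, with two properties. First, the unstable manifold for $E=E_1$ is a graph $N=\Gamma(x)>1-x$ over $[0,x_2]$. Second,
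\[
\frac bd<x_1,\qquad 1<\frac b{E_0}<Y_*<\frac b{E_0-f},\qquad\text{where } Y_*=1+d-b .
\]
Let $S_\pm$ be the segments with $A=1\pm\eta$ and $Y=Y_*\pm2d\eta$. The first two coefficients in eq.~(\ref{seg}) are then $\pm\eta$ and $\pm d\eta$. Fix a small $\eta>0$. For small $\delta$ we obtain three barriers:
\begin{itemize}
\item[(a)] orbits cross $\Gamma$ only upwards, since $E(s)<E_1$;
\item[(b)] while $|s|\le\eta$, they cross $S_-$ only downwards;
\item[(c)] while $s\ge1-\eta$, they cross $S_+$ only upwards.
\end{itemize}
Equation~(\ref{seg}) with $E=E_1$ also shows that $\Gamma$ lies below $S_-$. The bound $N\le N_2\equiv2b/(E_0-f)$ is preserved in forward time. Our cross-section is the compact set
\[
\Sigma=\{z:\ x=x_2,\ \Gamma(x_2)\le N\le N_2\},
\]
on which $x'>0$.

\paragraph{One pulse.}
Below, $c$ and $C$ are positive constants independent of $\delta$ and of a large number $M$, chosen later. The parameter $\delta$ is chosen last.

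\emph{The steady interval.} For an orbit starting on $\Sigma$, let $T\le\infty$ be the first time at which $x=x_1$ or $x=2$. Call the starting point \emph{falling} in the first case and \emph{escaping} in the second. Up to time $T$ we have $N'\le-cN$, because $dx_1>b$.

To reach $x_1$ the orbit must cross $x_2$ downwards, and there $N\le1-x_2+O(\delta)$. As $N$ keeps decreasing, $x'<0$ at $x_1$. Both exits are therefore transversal. So falling and escaping are open properties, and $T:\Sigma\to(0,\infty]$ is continuous.

There are $s_0\in(0,\eta/2)$ and $T_0$ such that, for small $\delta$:
\begin{itemize}
\item[(d)] points of $\Sigma$ below $S_-$ with $|s|\le s_0$ fall, with $T\le T_0$;
\item[(e)] points of $\Sigma$ above $S_+$ with $s\ge1-s_0$ escape.
\end{itemize}
To see this, put $\delta=0$. An orbit with $s=0$ on or below $S_-$ keeps $x\le1-\eta$ while $N$ decays, so it falls. An orbit with $s=1$ on or above $S_+$ keeps $x+N-1\ge c$, so it escapes. Compactness and the transversality of the exits give (d) and (e).

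\emph{The collapse.} Let $\Sigma_j$, for $j=1,\dots,Q$, be the set of falling points with
\[
s\ge s_0,\qquad M^{2j-2}\le\delta T\le M^{2j-1}.
\]
These sets are compact and disjoint. Follow an orbit from one of them. At time $T$ we have $e^{-CT}\le N\le e^{-cT}$.

Put $N_1=1-x_2$. After time $T$, and as long as $N\le N_1$, we have $x'\le-cx$. Since $b>E_0N_1$, we also have $N'\ge cN$ after a bounded delay. So $N$ reaches $N_1$ transversally at a time $T_1$, and
\[
cT\le T_1-T\le CT,\qquad e^{-CT}\le x(T_1)\le e^{-cT},\qquad \int_0^{T_1}N+\int_T^{T_1}x^{3/2}\le C .
\]
Initially $|m|\ge s_0$, and we may take $|\arg m|<\pi/2$. Integrating eqs.~(\ref{rot}) gives, for small $\delta$,
\begin{equation}
\Big|\arg m(T_1)-\delta\Omega\int_0^Tx^{3/2}\Big|\le C,\qquad |m(T_1)|\ge s_1 .
\label{angle}
\end{equation}
The constant $s_1>0$ depends on $M$ but not on $\delta$.

\emph{The burst.} Since $x(T_1)\to0$ as $\delta\to0$, on any bounded time interval after $T_1$ the orbit is close to a solution of
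\begin{equation}
x=0,\qquad N'=N(b-E(s)N),\qquad s'=fNs(1-s^2).
\label{burst}
\end{equation}
As $\Gamma(0)=b/E_1<b/E_0$, it rises above $\Gamma$ in bounded time. By (a) it stays there, so $x'\ge cx$ until it meets $\Sigma$ transversally, within a time $CT$. This defines the first return map $\Pi$, continuous on each $\Sigma_j$, with bounded return time.

Throughout the burst $N\ge N_1$. Hence, for any fixed $\bar s\in(0,1)$ and small $\delta$, each of the conditions $s\ge\bar s$ and $s\le-\bar s$ persists. Three facts follow.
\begin{itemize}
\item[(f)] If $s(T_1)\le-s_1$, then $s<0$ at $\Pi z$.
\item[(g)] If $s(T_1)\ge s_1$, then $\Pi z$ escapes and has $s\ge1-s_0$. Indeed, eqs.~(\ref{burst}) bring $(N,s)$ close to $(b/(E_0-f),1)$ in bounded time, which puts the orbit above $S_+$. Now apply (c) and (e).
\item[(h)] If $s=s_0$ at $\Pi z$, then $\Pi z$ falls, with $T\le T_0$. Indeed, $|s|<2s_0<\eta$ throughout the burst, which starts below $S_-$. Now apply (b) and (d).
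\end{itemize}

\paragraph{Symbolic dynamics.}
Call a path in $\Sigma\cap\{s\ge s_0\}$ \emph{admissible} if it joins a falling point with $T\le T_0$ to an escaping point. By (d) and (e), a path from $(N,s)=(\Gamma(x_2),s_0)$ to $(N_2,1)$ in this set is admissible. We claim that, for each $j$, every admissible path has a subpath in $\Sigma_j$ whose image under $\Pi$ is admissible.

Follow the path from its falling end to the first point that does not fall. This point cannot escape, because escaping is an open property. So $T\to\infty$ on the way. Hence there is a subpath in $\Sigma_j$ along which $\delta T$ passes from $M^{2j-2}$ to $M^{2j-1}$.

Up to time $T$ we have $x_1\le x\le2$. By eq.~(\ref{angle}), the continuous function $\arg m(T_1)$ therefore varies along the subpath by at least
\[
|\Omega|\,M^{2j-2}\big(x_1^{3/2}M-2^{3/2}\big)-2C .
\]
Fix $M$ so that this exceeds $2\pi$ for all $j\ge1$. The subpath then contains a point where $m(T_1)$ is real and positive, and a point where it is real and negative.

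At these points $s(T_1)\ge s_1$ and $s(T_1)\le-s_1$, respectively. By (g) the image of the first escapes, and by (f) the image of the second has $s<0$. Move from the first towards the second until the image first has $s=s_0$. By (h), the piece traversed has an admissible image. This proves the claim.

Nested subpaths now give, for any sequence $j_0,j_1,\dots$, a point $z$ with $\Pi^iz\in\Sigma_{j_i}$ for all $i\ge0$. By compactness the same holds for two-sided sequences. The points whose entire orbits stay in $\bigcup_j\Sigma_j$ form a compact invariant set. Their itinerary map is continuous, is onto $\{1,\dots,Q\}^{\mathbb Z}$, and carries $\Pi$ to the shift. So $\Pi$ has entropy at least $\ln Q$.

The return time is bounded, so the flow has positive entropy by Abramov's formula and the variational principle. All these orbits have $|z|=O(\delta)$, so they are solutions of eqs.~(\ref{local}). Restoring the constant phase gives a compact invariant set of eq.~(\ref{model}) with at least the same entropy. Finally, the estimates are locally uniform in $b$ and hold for all small $\delta$. The pairs $(b,\delta)$, and hence $(\vep,L)$, fill an open set. \hfill$\square$

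\medskip
The same formulas show that the doubling of the period in Theorem~1 cannot be dropped. Let $\beta>\frac12$, so that $\nu<0$, and take $G=(1+h)/\nu$. At $\iota=0$ the modes $k=\pm1$ have a zero eigenvalue, and the rest of the spectrum is stable. Their cubic coefficient is
\[
\frac{2\nu}{2+h-G}\Big(\frac2{h-G}+\frac\nu3\Big)\longrightarrow\frac{10\nu^3}{3(1-2\nu)}<0\qquad(h\to0).
\]
For small $h$ and large $n$ the pitchfork bifurcation is thus supercritical. The bifurcating states are mirror symmetric, so their phase does not drift. They are non-MC steady states with $\ell=L$ that are orbitally stable on their own period. Modulated branches born in the Eckhaus instability were computed for the general degenerate equation in \cite{KK}.

In summary, the instability of non-MC states suggested in \cite{KOB} holds for every $\beta$ once perturbations of twice the period are allowed, and can fail otherwise. Irregular solutions that persist for all time exist for every $\beta\in(0,7/18)$, although the equation is a gradient flow at $\beta=0$. With the coefficients of \cite{KOB}, this range covers all waves with $\sigma\ge\frac12$.

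These results concern eq.~(\ref{model}), not the underlying Navier--Stokes problem. The chaotic sets lie near an MC wave with five unstable directions (at $k=0,\pm1,\pm2$), so they are not attractors. Whether the pulsing simulated in \cite{KOB} at larger $\beta$ is a chaotic attractor remains open.

\begin{thebibliography}{99}\small
\bibitem{Ez} A.~B. Ezerskii, M.~I. Rabinovich, V.~P. Reutov and I.~M. Starobinets, Sov. Phys. JETP \textbf{64} (1986) 1228.
\bibitem{KOB} I. Keller, A. Oron and P.~Z. Bar-Yoseph, \emph{On envelope dynamics in 2D Faraday waves}, arXiv preprint (May 1997).
\bibitem{MV} F.~J. Mancebo and J.~M. Vega, Physica D \textbf{197} (2004) 346.
\bibitem{EI} W. Eckhaus and G. Iooss, Physica D \textbf{39} (1989) 124.
\bibitem{DE} A. Doelman and W. Eckhaus, Physica D \textbf{53} (1991) 249.
\bibitem{KK} H.-C. Kao and E. Knobloch, Phys. Rev. E \textbf{85} (2012) 026211; Stud. Appl. Math. \textbf{131} (2013) 229.
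\bibitem{DGJ} A. Doelman, R.~A. Gardner and C.~K.~R.~T. Jones, Proc. Roy. Soc. Edinburgh A \textbf{125} (1995) 501.
\bibitem{PSZ} A. Pogan, A. Scheel and K. Zumbrun, arXiv:1205.7082.
\bibitem{LKK} Y. Lin, A. van Kan and E. Knobloch, arXiv:2604.12847.
\bibitem{MKV} C. Martel, E. Knobloch and J.~M. Vega, Physica D \textbf{137} (2000) 94.
\bibitem{RK} A.~M. Rucklidge and E. Knobloch, arXiv:1609.02730.
\bibitem{TZ} D. Turaev and S. Zelik, arXiv:1002.3406.
\bibitem{OTZ} I.~I. Ovsyannikov, D. Turaev and S. Zelik, arXiv:1410.0825.
\bibitem{PW} R.~L. Pego and M.~I. Weinstein, Phil. Trans. R. Soc. Lond. A \textbf{340} (1992) 47.
\bibitem{GSS} M. Golubitsky, I. Stewart and D.~G. Schaeffer, \emph{Singularities and Groups in Bifurcation Theory}, Vol.~II (Springer, 1988), Ch.~XX.
\bibitem{GH} J. Guckenheimer and P. Holmes, \emph{Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields} (Springer, 1983), Sec.~7.5.
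\bibitem{DK} G. Dangelmayr and E. Knobloch, Nonlinearity \textbf{4} (1991) 399.
\bibitem{KY} J. Kennedy and J.~A. Yorke, Trans. Amer. Math. Soc. \textbf{353} (2001) 2513; D. Papini and F. Zanolin, Adv. Nonlinear Stud. \textbf{4} (2004) 71.
\bibitem{HI} M. Haragus and G. Iooss, \emph{Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems} (Springer, 2011), Chs.~2 and 3.
\end{thebibliography}

\end{document}
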